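\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\nint}[1]{\left\lfloor #1 \right\rceil}
\newcommand{\slope}{\operatorname{sl}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharp thresholds for Hardy field extensions]{Sharp thresholds for undecidability of Presburger arithmetic with a Hardy field function}
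\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Konieczny proved that $\Th(\ZZ;<,+,\nint{f})$ is undecidable for Hardy field functions $f$ in two polynomial ranges of growth. We show that multiplication is \emph{existentially} definable, so that Hilbert's tenth problem is unsolvable, whenever $f$ is sub-exponential and is not within $O(\log x)$ of a linear function. We also show that the full theory is hereditarily undecidable for every Hardy field function, with three exceptions: $f$ grows at least exponentially; $f=\a x+O(\log x)$ with $\a$ rational; or $f=\a x+\beta+O(1/x)$ with $\a$ a quadratic irrational. All three thresholds are optimal, and in the third case the theory is never hereditarily undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The theory $\Th(\ZZ;<,+)$ is decidable \cite{Pre}, and it is an old problem to determine which functions can be added to it without losing decidability; see \cite{Bes} for a survey and \cite{KNO} for recent progress. Squaring cannot be added, because it defines multiplication. On the other hand, Sem\"enov \cite{Sem} showed that $2^x$ can.

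Brown and Konieczny \cite{BK} studied this problem for $\nint{f}$, the nearest integer to a Hardy field function $f$. Such functions include everything built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. They proved that $\Th(\ZZ;<,+,\nint f)$ is undecidable if $f(x)/x\to\infty$ and $f$ is polynomially bounded, and also if $f(x)/x\to0$ and $f(x)/x^{\e}\to\infty$ for some $\e>0$. They asked what happens between polynomial and exponential growth. Their definitions of multiplication use universal quantifiers, and so leave open the decidability of the existential theory.

Their theorems also omit linear growth, where arithmetic properties of the coefficients matter. If $\a$ is a quadratic irrational and $\beta\in\QQ(\a)$, then $\lfloor\a x+\beta\rfloor$ gives a decidable theory \cite{Hie19,SSZ}. Multiplication by a non-quadratic irrational scalar leads to undecidability \cite{HT,HNP}.

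\subsection{New Results}
Let $f\colon[x_0,\infty)\to\RR$ be a Hardy field function, extended by $0$ to the rest of $\RR$, and put
\[
\cZ_f=(\ZZ;0,1,<,+,\nint f).
\]
We call a subset of $\ZZ^k$ \emph{Diophantine in $\cZ_f$} if it is a projection of the set of integer solutions to a finite system of linear inequalities, with integer coefficients, in unknowns $x_i$ and the values $\nint f(x_i)$. Such sets are existentially definable.

Our first theorem extends both theorems of \cite{BK} to the largest possible range of growth, and removes all universal quantifiers.

\begin{alphatheorem}\label{thm:A}
Let $f$ be a Hardy field function such that $f(x)=O(e^{\e x})$ for every $\e>0$, and
\[
\lim_{x\to\infty}\frac{|f(x)-\a x|}{\log x}=\infty\qquad\text{for every }\a\in\RR .
\]
Then the graph of multiplication is Diophantine in $\cZ_f$. In particular, the existential theory of $\cZ_f$ is undecidable.
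\end{alphatheorem}

The last assertion follows from the first by the unsolvability of Hilbert's tenth problem \cite{Mat}. The theorem applies, for instance, to
\[
x^{3/2},\qquad x\log\log x,\qquad e^{x/\log x},\qquad \log x\,\log\log x,\qquad \pi x+(\log x)^2 .
\]
It answers the question from \cite{BK} on intermediate growth.

For the full theory one can come much closer to linear functions. A theory is \emph{hereditarily undecidable} if each of its deductively closed subtheories, in the same language, is undecidable. This notion disregards undecidability caused only by a non-computable coefficient of $f$.

\begin{alphatheorem}\label{thm:B}
Let $f$ be any Hardy field function. Then $\Th(\cZ_f)$ is hereditarily undecidable, unless one of the following holds:
\begin{enumerate}[label={\normalfont(E\arabic*)}]
\item $|f(x)|\ge e^{rx}$ for some $r>0$ and all large $x$;
\item $f(x)=\a x+O(\log x)$ with $\a\in\QQ$;
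\item $f(x)=\a x+\beta+O(1/x)$ with $\a$ a quadratic irrational and $\beta\in\RR$.
\end{enumerate}
\end{alphatheorem}

None of the three thresholds can be moved.

\begin{alphatheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item If a Hardy field function $f$ satisfies {\normalfont(E3)}, then $\Th(\cZ_f)$ is not hereditarily undecidable, and $\cZ_f$ does not define multiplication. If moreover $\beta\in\QQ(\a)$, then $\Th(\cZ_f)$ is decidable.
\item Let $r>0$ be rational, and let $w(x)$ be $e^{rx}$ or $r\log x$. There are Hardy field functions $f_1,f_2$, with $f_i(x)/w(x)\to1$ and $f_1-f_2$ bounded, such that $\Th(\cZ_{f_1})$ is decidable and $\cZ_{f_2}$ defines multiplication.
\end{enumerate}
\end{alphatheorem}

Thus we have a necessary and sufficient condition for hereditary undecidability for all $f$ outside (E1) and (E2). Inside those two classes, even knowing $f$ up to a bounded error does not in general settle the matter.

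If $f-\a x$ is bounded and $\a\in\QQ$, then $\nint f$ is definable in $(\ZZ;<,+)$. So the classification is complete for semialgebraic $f$: the theory is hereditarily undecidable if and only if $f$ is neither of this form nor of the form (E3). As another example, for real $c$ the theory
\[
\Th\bigl(\ZZ;<,+,\nint{\sqrt2\,x+x^c}\bigr)
\]
is decidable if and only if $c\le-1$ or $c\in\{0,1\}$.

\subsection{Proof Outline}
The near-linear argument of \cite{BK} extracts multiplication from almost straight arcs of the graph of $f$, and checks straightness with a universal quantifier. We also use such arcs, but do not check that they are straight. If one lattice vector crosses a convex curve downwards, and further to the right another crosses it upwards, then the first has the smaller slope. This is an existential certificate, and it is never wrong. Straight arcs are needed only to show that enough certificates exist.

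Section \ref{sec:super} uses this to define the relation $cd<ab$ when $f$ is super-linear. Section \ref{sec:sub} removes a linear term and, as in \cite{BK}, passes to an inverse function. This proves Theorem \ref{thm:A}.

Section \ref{sec:irr} treats $f$ with $f(x)/x$ tending to an irrational number, and proves Theorem \ref{thm:B}. For non-quadratic limits we adapt the coding method of \cite{HT,HNP}. For quadratic limits we compare slopes in a lattice basis given by continued fractions, and obtain large finite multiplication tables. Dilated multiplication tables were used earlier by Konieczny \cite{Kon}. Section \ref{sec:exc} deduces Theorem \ref{thm:C} from decidability theorems of Hieronymi and Sem\"enov.

\subsection{Future directions}
We do not classify individual functions in (E1) and (E2), nor decide which $\beta\notin\QQ(\a)$ give decidable theories in (E3). In particular, the following remains unanswered here.

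\begin{question}
Is $\Th(\cZ_f)$ decidable for $f(x)=e^x$, or for $f(x)=(3/2)^x$?
\end{question}

Theorem \ref{thm:A} does not extend to the whole range of Theorem \ref{thm:B}. For $f(x)=\sqrt[3]{2}\,x$, an existential sentence reduces to integer feasibility of linear inequalities with algebraic coefficients, which is decidable \cite{KP}.

\begin{question}
Is the existential theory of $\cZ_f$ decidable for $f(x)=\sqrt2\,x+x^{-1/2}$?
\end{question}

\subsection{Notation}
We put $\NN=\{0,1,\dots\}$ and $\nint t=\lceil t-1/2\rceil$. The fractional part of $t$ is $\{t\}$, and $\|t\|$ is its distance to $\ZZ$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$. For $w=(a,b)\in\ZZ^2$ we put $x(w)=a$ and, if $a\ge1$, $\slope(w)=b/a$. Definable means definable without parameters unless we say otherwise.

\section{Hardy fields}\label{sec:hardy}

A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions that is closed under differentiation. A \emph{Hardy field function} is a function whose germ lies in one. We use the following standard facts \cite{Bos,Ros,AD}.

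Every Hardy field extends to a real closed one that contains $\RR$ and $x$ and is closed under logarithms of positive elements. We always work in such an extension. Each element $h$ is eventually of constant sign, is eventually monotone, and has a limit in $[-\infty,\infty]$. If $h\to\infty$, its compositional inverse is also a Hardy field function. By l'H\^opital's rule,
\begin{equation}\label{eq:hopital}
\lim_{x\to\infty}h'(x)=\lim_{x\to\infty}h(x)/x .
\end{equation}

\begin{lemma}\label{lem:growth}
Let $g$ be a Hardy field function with $g(x)=o(x)$.
\begin{enumerate}
\item If $|g(x)|/\log x\to\infty$, then $x|g'(x)|\to\infty$ and $x^2|g''(x)|\to\infty$.
\item If $g$ is not of the form $\beta+O(1/x)$, then $x^2|g'(x)|\to\infty$.
\end{enumerate}
In both cases $g'$ and $g''$ are eventually non-zero and of opposite signs.
\end{lemma}

\begin{proof}
We have $g'\to0$ by \eqref{eq:hopital}, and each displayed quantity has a limit. By integration, $g''\ll x^{-2}$ implies $g'\ll1/x$, which implies $g\ll\log x$. Similarly $g'\ll x^{-2}$ implies $g=\beta+O(1/x)$. The last claim holds because $g'$ is non-zero and tends monotonically to $0$.
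\end{proof}

We write $F=\nint f$. In Sections \ref{sec:super}--\ref{sec:irr}, the only property of the rounding that we use is
\begin{equation}\label{eq:round}
F(n)\le f(n)+\tfrac12\le F(n)+1\qquad\text{for all large }n .
\end{equation}
Since this is preserved on replacing $(f,F)$ by $(-f,-F)$, we may change the sign of $f$ when convenient.

\section{Proof of the super-linear case}\label{sec:super}

\subsection{Comparing slopes}
Let $\varphi\colon[t_0,\infty)\to\RR$ be differentiable, with $\varphi'$ strictly increasing.

\begin{definition}
A \emph{bracket} for $\varphi$ is a pair of sets $L,U\subseteq\{(n,m)\in\ZZ^2: n\ge t_0\}$ such that $m\le\varphi(n)$ for $(n,m)\in L$ and $m\ge\varphi(n)$ for $(n,m)\in U$.

Given a bracket, and $w,w'\in\ZZ^2$ with positive first coordinates, we write $w\lhd w'$ if there are $P,P'\in\ZZ^2$ with
\[
P\in U,\quad P+w\in L,\quad P'\in L,\quad P'+w'\in U,\quad x(P+w)\le x(P').
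\]
\end{definition}

\begin{lemma}\label{lem:sound}
If $w\lhd w'$, then $\slope(w)<\slope(w')$.
\end{lemma}

\begin{proof}
The chord of $\varphi$ over $[x(P),x(P+w)]$ has slope at least $\slope(w)$. The chord over $[x(P'),x(P'+w')]$ has slope at most $\slope(w')$. By strict convexity, the first chord has the smaller slope.
\end{proof}

\subsection{Emulating multiplication}

\begin{proposition}\label{prop:criterion}
Suppose that $\varphi'(t)\to\infty$ and $\varphi'(t+1)/\varphi'(t)\to1$. Let $L,U$ be a bracket for $\varphi$, with both sets Diophantine in $\cZ_f$. Assume that for every $\delta>0$ and all large integers $n$ there are $(n,m)\in L$ and $(n,m')\in U$ with $m'-m\le\delta\varphi'(n)$. Then multiplication is Diophantine in $\cZ_f$.
\end{proposition}

\begin{proof}
Add to $L$ all lattice points directly below its points, and to $U$ all lattice points directly above its points. This preserves the hypotheses. The relation $\lhd$ is Diophantine. We first show that, for positive integers $a,b,a',b'$,
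\begin{equation}\label{eq:complete}
b/a<b'/a'\quad\Longrightarrow\quad (a,Tb)\lhd(a',Tb')\ \text{ for all large integers }T .
\end{equation}

Fix $\sigma$ with $b/a<\sigma<b'/a'$. Let $n\ge t_0$ be the least integer with $\varphi'(n)\ge\sigma T$. As $T\to\infty$ we have $n\to\infty$, and $\varphi'=(\sigma+o(1))T$ on $[n,n+a+a']$. Over each integer of this interval, the highest point of $L$ and the lowest point of $U$ are within $o(T)$ of the graph.

Let $P$ be the lowest point of $U$ over $n$. The point $P+(a,Tb)$ lies below the graph by $(a\sigma-b+o(1))T$, so it belongs to $L$ for large $T$. Let $P'$ be the highest point of $L$ over $n+a$. The point $P'+(a',Tb')$ lies above the graph by $(b'-a'\sigma+o(1))T$, so it belongs to $U$. This proves \eqref{eq:complete}.

Next, for positive integers $a,b,c,d$ we claim that
\begin{equation}\label{eq:less}
cd<ab\iff\exists y,z\ge1\ \bigl[(a,y)\lhd(c,z)\ \wedge\ (b,z)\lhd(d,y)\bigr].
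\end{equation}
By Lemma \ref{lem:sound}, the right side gives $cy<az$ and $dz<by$, whence $cd<ab$. Conversely, if $cd<ab$, choose positive integers $r,s$ with $c/a<s/r<b/d$. By \eqref{eq:complete}, $y=Tr$ and $z=Ts$ are witnesses for large $T$.

For positive integers, $ab=c$ is equivalent to
\[
(2c-1)\cdot1<(2a)\cdot b<(2c+1)\cdot1,
\]
which is Diophantine by \eqref{eq:less}. Writing integers as differences of positive integers extends the definition to $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} when $|f(x)|/x\to\infty$]
We may assume that $f$ is eventually positive. Then $f'\to\infty$ and $f''>0$ eventually. Convexity gives $f'(x)\le f(x+1)$ for large $x$, so $\log f'(x)=o(x)$. By \eqref{eq:hopital}, $(\log f')'\to0$, and hence $f'(x+1)/f'(x)\to1$. Take $\varphi=f+1/2$, a large integer $t_0$, and
\begin{equation}\label{eq:bracket}
L=\{(n,m): n\ge t_0,\ m\le F(n)\},\quad U=\{(n,m): n\ge t_0,\ m\ge F(n)+1\}.
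\end{equation}
This is a bracket by \eqref{eq:round}, and Proposition \ref{prop:criterion} applies with $m'-m=1$.
\end{proof}

\section{Proof of the linear and sub-linear cases}\label{sec:sub}

We now finish the proof of Theorem \ref{thm:A}. Write $f=\a x+g$, where $\a\in\RR$, $g=o(x)$ and $|g|/\log x\to\infty$. We may assume that $g\to+\infty$, so that eventually $g'>0$ and $g''<0$.

In each of the two cases below we construct a function $h$ on a half-line $[k_0,\infty)$, with $k_0$ a large integer, such that
\begin{equation}\label{eq:h}
h\to\infty,\qquad h'>0,\qquad h'\to0,\qquad h''<0,\qquad h''/(h')^2\to0 .
\end{equation}
Let $\varphi$ be its inverse, defined on $[t_0,\infty)$ for an integer $t_0\ge h(k_0)$. Then $\varphi'=1/(h'\circ\varphi)$ increases strictly to $\infty$, and
\[
(\log\varphi')'=-\bigl(h''/(h')^2\bigr)\circ\varphi\to0 .
\]
Thus $\varphi'(t+1)/\varphi'(t)\to1$, and it only remains to find a bracket as in Proposition \ref{prop:criterion}. Below, pairs $(n,k)$ are always subject to $n\ge t_0$ and $k\ge k_0$.

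\subsection{Rational coefficient}
Let $\a=p/q$ with $q\ge1$, and put
\[
h(x)=g(qx)+\tfrac12,\qquad H(k)=F(qk)-pk .
\]
By Lemma \ref{lem:growth}, $1/g'=o(x)$. So $g''/(g')^2\to0$ by \eqref{eq:hopital}, and \eqref{eq:h} holds. By \eqref{eq:round} we have $H(k)\le h(k)\le H(k)+1$. Therefore
\[
L=\{(n,k):H(k)+1\le n\},\qquad U=\{(n,k):H(k)\ge n\}
\]
is a Diophantine bracket for $\varphi$. If $k<\varphi(n)$, then $H(k)<n$ and $(n,k)\in L$. If $k>\varphi(n)$, then $H(k)>n-1$ and $(n,k)\in U$. So Proposition \ref{prop:criterion} applies with $m'-m\le2$.

\subsection{Irrational coefficient}
Here we remove the linear term by putting
\[
h(x)=2f(x)-f(2x)+\tfrac12,\qquad H(k)=2F(k)-F(2k).
\]
To verify \eqref{eq:h}, let $\kappa(x)=-xg''(x)>0$. Since $g'$ converges, the limit of $\kappa$ is $0$, so $\kappa$ is eventually strictly decreasing. By Lemma \ref{lem:growth}, $x\kappa(x)$ eventually increases to $\infty$. For large $x$ we therefore have
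\[
h'(x)=2\int_x^{2x}\frac{t\kappa(t)}{t^2}\,dt\ge\kappa(x),\qquad
0<-h''(x)=\frac{2(\kappa(x)-\kappa(2x))}{x}\le\frac{2\kappa(x)}{x}.
\]
It follows that $|h''|/(h')^2\le2/(x\kappa)\to0$. Also $xh'\to\infty$, so $h\to\infty$, and $h'(x)=2g'(x)-2g'(2x)\to0$. This proves \eqref{eq:h}.

Let $\rho(k)=f(k)+1/2-F(k)\in[0,1]$. Then
\begin{equation}\label{eq:H}
H(k)=h(k)-2\rho(k)+\rho(2k),
\end{equation}
so $H(k)-1\le h(k)\le H(k)+2$. Hence
\[
L=\{(n,k):H(k)+2\le n\},\qquad U=\{(n,k):H(k)-1\ge n\}
\]
is a Diophantine bracket for $\varphi$. To find points of $L$ and $U$ near the graph, we choose $k$ so that the rounding error is favourable.

Fix $0<\delta<1$. The multiples of $\a$ are dense modulo $1$, and $f(k+j)-f(k)\to j\a$ as $k\to\infty$ for each fixed $j$. So there is $\ell$ such that any $\ell$ consecutive, sufficiently large integers include one with $\rho>1-\delta/2$ and one with $\rho<\delta/2$. For large $n$, choose
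\begin{align*}
k&\in[\varphi(n-\delta)-\ell,\ \varphi(n-\delta))&&\text{with }\rho(k)>1-\delta/2,\\
k'&\in(\varphi(n+\delta),\ \varphi(n+\delta)+\ell]&&\text{with }\rho(k')<\delta/2 .
\end{align*}
By \eqref{eq:H},
\[
H(k)<(n-\delta)-(2-\delta)+1=n-1,\qquad H(k')>(n+\delta)-\delta=n .
\]
As $H$ is integer-valued, $(n,k)\in L$ and $(n,k')\in U$. Finally,
\[
k'-k\le2\delta\varphi'(n+1)+2\ell\le3\delta\varphi'(n)
\]
for large $n$. Since $\delta$ was arbitrary, Proposition \ref{prop:criterion} applies. This completes the proof of Theorem \ref{thm:A}.\qed

\section{Proof of the irrational linear case}\label{sec:irr}

\subsection{Finite multiplication tables}
Let $\mathcal N_n$ be the set $\{1,\dots,n\}$ with the graphs of addition and multiplication. A structure \emph{captures} a class of finite relational structures if a fixed list of formulas defines, as the parameters vary, an isomorphic copy of each member on a set of tuples. The following lemma is standard.

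\begin{lemma}\label{lem:hered}
If $\cZ_f$ captures the class of all $\mathcal N_n$, then $\Th(\cZ_f)$ is hereditarily undecidable. In particular, this holds if $\cZ_f$ defines multiplication.
\end{lemma}

\begin{proof}
Given $R\subseteq\{1,\dots,m\}^2$, put $t=(m^2+m)!$ and $s=\prod_{(i,j)\in R}(1+(im+j)t)$. The numbers $1+(im+j)t$ with $1\le i,j\le m$ are pairwise coprime. So $(i,j)\in R$ if and only if $1+(im+j)t$ divides $s$. For large $n$, this defines $R$ in $\mathcal N_n$ from $m,s,t$. Hence $\cZ_f$ captures all finite non-empty sets with one binary relation.

For a sentence $\sigma$ about one binary relation, let $\sigma^*$ say that $\sigma$ holds in the defined structure for all parameters that give a non-empty domain. If $\sigma$ is logically valid, so is $\sigma^*$. If $\sigma$ has a finite counter-model, then $\sigma^*$ fails in $\cZ_f$. These two sets of sentences $\sigma$ are recursively inseparable, by Trakhtenbrot's theorem for one binary relation (see \cite{BGG}). A decidable subtheory $T$ would separate them by the set $\{\sigma:\sigma^*\in T\}$.
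\end{proof}

\subsection{Continued fractions}
Let $\a$ be irrational, with partial quotients $a_k$ and convergents $p_k/q_k$. Put $\theta_k=q_k\a-p_k$, which is positive exactly when $k$ is even. For $k\ge2$ we have
\begin{gather*}
\frac1{2q_{k+1}}<|\theta_k|<\frac1{q_{k+1}},\qquad |\theta_{k-1}|=a_{k+1}|\theta_k|+|\theta_{k+1}|,\\
\|z\a\|\ge|\theta_{k-1}|\quad\text{for }0<|z|<q_k .
\end{gather*}
Also $q_{k+2}\ge2q_k$ and $|\theta_{k+2}|<|\theta_k|/2$.

For $\gamma\in\RR$ and $d\in\NN$, let $B_\a(\gamma,d)$ be the integer $x\in[0,d]$ that minimises $\{\gamma-\a x\}$. We call $d$ a \emph{record} of $\gamma$ if $B_\a(\gamma,d)=d$. Comparing two candidates shows that, for $0\le x\le d$,
\begin{equation}\label{eq:best}
\{\gamma-\a x\}<\|\a(x'-x)\|\ \text{ for all }x'\in[0,d]\setminus\{x\}\quad\Longrightarrow\quad B_\a(\gamma,d)=x .
\end{equation}
The next lemma is a form of the Ostrowski coding used in \cite{Hie16,HNP}.

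\begin{lemma}\label{lem:records}
Let $k_1<k_2<\cdots$ be a finite or infinite sequence of positive multiples of $4$, and let $\gamma\equiv\sum_i\theta_{k_i}\pmod1$. The records of $\gamma$ are exactly $S_0=0$ and the partial sums $S_i=q_{k_1}+\dots+q_{k_i}$.
\end{lemma}

\begin{proof}
Suppose that $k=k_{i+1}$ exists. Then $S_i<q_k$, and
\[
\{\gamma-\a S_i\}=\sum_{j>i}\theta_{k_j}<\theta_k+|\theta_{k+1}|\le|\theta_{k-1}| .
\]
Every $x'\in[0,S_{i+1})$ satisfies $|x'-S_i|<q_k$. So \eqref{eq:best} gives $B_\a(\gamma,d)=S_i$ for $S_i\le d<S_{i+1}$. If $k_i$ is the last index, then $\{\gamma-\a S_i\}=0$ and the same holds for all $d\ge S_i$.
\end{proof}

\subsection{Non-quadratic coefficient}
The following argument is a version of the method of Hieronymi and Tychonievich \cite{HT}; compare \cite[Thm.~7.1]{HNP}. We include it because we need the conclusion in the structure $\cZ_f$.

\begin{proposition}\label{prop:nonquad}
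If $f(x)/x\to\a$, where $\a$ is irrational and not quadratic, then $\cZ_f$ defines multiplication.
\end{proposition}

\begin{proof}
For integers $x\ge1$ and $y$,
\[
y<\a x\iff F(N+x)-F(N)\ge y\ \text{ for all large }N .
\]
The forward implication follows from \eqref{eq:round} and $f(N+x)-f(N)\to\a x$. The converse follows by summing along $N,N+x,N+2x,\dots$, since $y\ne\a x$. Put $\xi=1/\a$. It follows that the relations $y<\a x$ and $y<\xi x$ on $\ZZ^2$ are definable. Hence so are $B_\a(\a c,d)$ and $B_\xi(\xi c,d)$, as functions of the integers $c$ and $d$.

We show that one formula defines every non-empty finite binary relation on $\NN$ as its parameters vary. Let $R=\{(x_i,y_i):1\le i\le m\}\subseteq[0,n]^2$ with $n\ge1$. Write $\nu_\a(d)=\min_{1\le z\le d}\|\a z\|$, and define $\nu_\xi$ likewise.

The numbers $1,\a,\xi$ are linearly independent over $\QQ$. So, by Kronecker's theorem, we can make the following choices for $i=1,\dots,m$ in turn. First choose $Z_i\in\NN$ with
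\[
\{\xi(Z_i-x_i)\}<\nu_\xi(n),\qquad \{\a(Z_i-Z_{i-1})\}<2^{-i}\nu_\a(S_{i-1}),
\]
omitting the second condition when $i=1$. Choose $W_i$ in the same way, with $y_i$ in place of $x_i$. Then choose a multiple $k_i$ of $4$, larger than the preceding ones, such that $S_i=q_{k_1}+\dots+q_{k_i}$ exceeds $Z_i$ and $W_i$.

Summing the second conditions gives $\{\a(Z_m-Z_i)\}<\nu_\a(S_i)$. By \eqref{eq:best}, $B_\a(\a Z_m,S_i)=Z_i$ and $B_\xi(\xi Z_i,n)=x_i$, and similarly for $W_i$ and $y_i$. Put $\pi(c,d)=B_\xi(\xi B_\a(\a c,d),n)$. By Lemma \ref{lem:records},
\[
R=\{(\pi(Z_m,d),\pi(W_m,d)): d\text{ is a positive record of }\a S_m\}.
\]
This is the required formula, with parameters $n,Z_m,W_m,S_m$.

For $a,b\in\NN$, we now have $c=ab$ if and only if $(b,c)$ belongs to every relation of this definable family that contains $(0,0)$ and contains $(i+1,j+a)$ whenever it contains $(i,j)$ with $i<b$.
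\end{proof}

\subsection{Quadratic coefficient}

\begin{proposition}\label{prop:quad}
Suppose that $f(x)/x\to\a$, where $\a$ is a quadratic irrational, and that $f$ does not satisfy {\normalfont(E3)}. Then $\cZ_f$ captures the class of all $\mathcal N_n$.
\end{proposition}

Put $g=f-\a x$. By Lemma \ref{lem:growth} we may assume, after a change of sign, that $g'<0<g''$ eventually and $x^2|g'|\to\infty$. Applying \eqref{eq:hopital} to $|g'|^{-1/2}=o(x)$ gives
\begin{equation}\label{eq:flat}
f''=o\bigl((\a-f')^{3/2}\bigr).
\end{equation}
We use $\varphi=f+1/2$, the bracket \eqref{eq:bracket} and the associated relation $\lhd$. Every lattice point with first coordinate at least $t_0$ lies in $L$ or in $U$. Points strictly below the graph lie in $L$, and points strictly above it lie in $U$.

For large even $k$, put
\[
Q=q_k,\qquad u=(q_k,p_k),\qquad v=(q_k+q_{k+1},\,p_k+p_{k+1}).
\]
Then $u,v$ is a basis of $\ZZ^2$, and
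\[
\a-\slope(u)=\frac{\theta_k}{q_k},\qquad \a-\slope(v)=\frac{\theta_k-|\theta_{k+1}|}{q_k+q_{k+1}}\ge\frac{\theta_{k+2}}{q_k+q_{k+1}} .
\]
Since the partial quotients are bounded, there are constants $0<c\le1\le C$, independent of $k$, such that $x(v)\le CQ$ and
\[
I:=[\slope(u),\slope(v)]\subseteq[\a-Q^{-2},\ \a-cQ^{-2}].
\]

\begin{lemma}\label{lem:window}
Fix $N\ge1$. For all large even $k$ the following holds. If $w,w'\in\ZZ^2$ have first coordinates in $[1,NQ]$, and at least one has slope in $I$, then $w\lhd w'$ if and only if $\slope(w)<\slope(w')$.
\end{lemma}

\begin{proof}
One direction is Lemma \ref{lem:sound}. For the other, let $s=\slope(w)<s'=\slope(w')$. Then $s'-s\ge(NQ)^{-2}$. Put $\eta=\frac13\min(N^{-2},c/2)\,Q^{-2}$. Since $s$ or $s'$ lies in $I$, there is an interval of length $3\eta$ inside
\[
[s,s']\cap[\a-2Q^{-2},\ \a-\tfrac c2Q^{-2}].
\]
Let $J$ be the interval on which $f'$ takes values in its middle third. As $k\to\infty$, the left endpoint of $J$ tends to infinity, and \eqref{eq:flat} gives $f''=o(Q^{-3})$ on $J$. Hence $|J|/Q\to\infty$, uniformly in $w$ and $w'$. On $J$ we have
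\begin{equation}\label{eq:J}
s+\eta\le\varphi'\le s'-\eta,\qquad |\varphi'-p_k/Q|\le2Q^{-2}.
\end{equation}

Consider $Q$ consecutive integers $x_1+j$ in $J$, where $0\le j<Q$. By \eqref{eq:J}, $\varphi(x_1+j)$ is within $2/Q$ of $\varphi(x_1)+jp_k/Q$. Modulo $1$, the numbers $jp_k/Q$ run through all multiples of $1/Q$. So over these integers there is a lattice point strictly above the graph, and another strictly below it, each at vertical distance at most $6/Q$.

Start from such a point above the graph, chosen over the first $Q$ integers of $J$, and repeatedly add $w$. By \eqref{eq:J}, the height above the graph falls by at least $\eta$ per unit of horizontal distance. We therefore get strictly below the graph within horizontal distance $6/(Q\eta)+NQ=O_N(Q)$. For large $k$ this happens in the first half of $J$. Some step thus goes from a point $P\in U$ to $P+w\in L$.

Similarly, start just below the graph at the beginning of the second half of $J$, and repeatedly add $w'$. This gives $P'\in L$ with $P'+w'\in U$, to the right of $P+w$. Hence $w\lhd w'$.
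\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
Given $n$, apply Lemma \ref{lem:window} with $N=n(1+C)$ and a large even $k$. Write $w\parallel w'$ if neither $w\lhd w'$ nor $w'\lhd w$. For vectors as in the lemma, this means that $w$ and $w'$ are parallel. Since $u$ and $v$ are primitive,
\begin{align*}
\{u,2u,\dots,nu\}&=\{w: 1\le x(w)\le n\,x(u),\ w\parallel u\},\\
\{v,2v,\dots,nv\}&=\{w: 1\le x(w)\le n\,x(v),\ w\parallel v\}.
\end{align*}
These sets are defined by fixed formulas from the parameters $u$, $v$, $n\,x(u)$ and $n\,x(v)$.

For $1\le i,j\le n$, the vector $iu+jv$ has slope in $I$ and first coordinate at most $NQ$. So, for $1\le i,j,l\le n$,
\[
i=j\iff iu+jv\parallel u+v,\qquad ij=l\iff u+jv\parallel iu+lv .
\]
The first equivalence defines the bijection $iu\mapsto iv$. The second then defines multiplication on $\{u,\dots,nu\}$. Addition is vector addition. We have defined a copy of $\mathcal N_n$.
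\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $f$ satisfies none of (E1)--(E3), and let $\a=\lim f(x)/x$. If $\a$ is finite and irrational, apply Proposition \ref{prop:nonquad} or \ref{prop:quad}. If $\a$ is infinite or rational, then the failure of (E1) and (E2), together with the existence of limits in Hardy fields, gives the hypotheses of Theorem \ref{thm:A}. In all cases Lemma \ref{lem:hered} finishes the proof.
\end{proof}

\section{The exceptional cases}\label{sec:exc}

\subsection{Small perturbations of a quadratic Beatty sequence}
We use the following result.

\begin{theorem}[Hieronymi \cite{Hie19}]\label{thm:hieronymi}
If $\a$ is a quadratic irrational, then the structure $\cR_\a=(\RR;<,+,\ZZ,x\mapsto\a x)$ has a decidable theory.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
We shall define $F$ in $\cR_\a$ with real parameters, and without parameters if $\beta\in K=\QQ(\a)$.

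\emph{Preparation.} Let $M=\ZZ+\a\ZZ$, and let $\mu\mapsto\bar\mu$ be the conjugation of $K$. Define $X\colon M\to\ZZ$ by $X(\a x-y)=x$, so that $\mu-\bar\mu=(\a-\bar\a)X(\mu)$. The structure $\cR_\a$ defines $M$, $X$, $B_\a$, each element of $K$, and multiplication by each element of $K$.

The continued fraction of $\a$ is eventually periodic. So there are positive multiples $k_0,\ell$ of $4$ and $\zeta\in K\cap(0,1)$ with $\theta_{k+\ell}=\zeta\theta_k$ for all $k\ge k_0$. Since $\theta_k,\theta_{k+1}$ is a basis of $M$, we have $\zeta M=M$. Doubling $\ell$ if necessary, we get $\bar\zeta=1/\zeta$.

Put $\beta_1=\beta-1/2$. If $\beta\in K$, then $\beta_1\in D^{-1}M$ for some integer $D\ge1$, and $\zeta$ permutes the finite group $D^{-1}M/M$. In that case we replace $\ell$ by a multiple so that $\zeta(\beta_1+M)=\beta_1+M$.

Let $Q_n=q_{k_0+n\ell}\asymp\zeta^{-n}$, so that $\{\a Q_n\}=\theta_{k_0}\zeta^n$. For $A\subseteq\NN$, Lemma \ref{lem:records} shows that $\{Q_n:n\in A\}$ is the set of gaps between consecutive records of $\gamma_A=\theta_{k_0}\sum_{n\in A}\zeta^n$. Hence $\{\zeta^n:n\in A\}$ is definable from the parameter $\gamma_A$. As $\gamma_\NN\in K$, the set $\{\zeta^n:n\in\NN\}$ and the map $\zeta^n\mapsto Q_n$ are definable without parameters.

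The function $F_0(x)=\lceil\a x+\beta_1\rceil$ is definable from $\beta$. For large $x$ we have $|F(x)-F_0(x)|\le1$. So it suffices to define the sets $E^\pm$ of large $x$ with $F(x)-F_0(x)=\pm1$. By (E3),
\begin{equation}\label{eq:near}
\|\a x+\beta_1\|\ll\zeta^n\qquad\text{for }x\in E^\pm\cap[Q_n,Q_{n+1}).
\end{equation}

\emph{Arbitrary $\beta$.} Let $r_n=B_\a(-\beta_1,Q_n)$. The points $\a x$ with $0\le x\le Q_n$ leave gaps of length $O(1/Q_n)$ modulo $1$, so $\|\a r_n+\beta_1\|\ll\zeta^n$. For $x$ as in \eqref{eq:near}, there is therefore $\mu\in M$ with $X(\mu)=x-r_n$ and $|\mu|\ll\zeta^n$. It follows that $|\bar\mu|\ll\zeta^{-n}$.

Thus $\omega=\mu\zeta^{-n}\in M$ and its conjugate are both bounded. The pairs $(\omega,\bar\omega)$ with $\omega\in M$ form a lattice in $\RR^2$, so $\omega$ lies in a fixed finite set $\Omega$. Consequently
\[
E^\pm=\bigcup_{\omega\in\Omega}\{r_n+X(\omega\zeta^n):n\in A_\omega^\pm\}
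\]
for suitable sets $A_\omega^\pm\subseteq\NN$. So $F$ is defined in $\cR_\a$ by a formula $\psi$ with finitely many real parameters.

Let $T$ be the set of sentences true in $(\ZZ;0,1,<,+,G)$ for every function $G\colon\ZZ\to\ZZ$ that $\psi$ defines for some choice of parameters. Then $T$ is a subtheory of $\Th(\cZ_f)$. Membership in $T$ translates effectively into a sentence about $\cR_\a$, so $T$ is decidable by Theorem \ref{thm:hieronymi}. By Lemma \ref{lem:hered}, $\cZ_f$ does not define multiplication.

\emph{The case $\beta\in K$.} For $x$ as in \eqref{eq:near}, choose $y\in\ZZ$ with $|\a x+\beta_1-y|\ll\zeta^n$. The conjugate of $\a x+\beta_1-y$ is $O(\zeta^{-n})$. As before, $\a x+\beta_1-y=\omega\zeta^n$, where $\omega$ now lies in a fixed finite subset of $\beta_1+M$. The value $\omega=0$ accounts for at most one $x$.

Fix $\omega\ne0$, and define integers $x_n,y_n$ for all $n\in\NN$ by $\a x_n+\beta_1-y_n=\omega\zeta^n$. Then $x_n$ tends to $+\infty$ or $-\infty$, and only the first case matters. The number $\delta=\omega\zeta^n$ satisfies
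\[
\delta\bigl(\delta-(\a-\bar\a)x+\bar\beta_1-\beta_1\bigr)=\omega\bar\omega\qquad\text{at }x=x_n .
\]
So for large $n$ it equals $\delta(x_n)$, where $\delta(x)$ is the root of this quadratic equation that tends to $0$ as $x\to\infty$. With $g=f-\a x-\beta$, we get
\[
F(x_n)-F_0(x_n)=\lceil\delta(x_n)+g(x_n)\rceil-\lceil\delta(x_n)\rceil .
\]
Both $\delta$ and $\delta+g$ lie in our real closed Hardy field and tend to $0$. Hence the right side is eventually constant.

Up to a finite set, each of $E^\pm$ is therefore a finite union of sets of the form $\{X(\omega\zeta^n-\beta_1):n\in\NN\}$. These are definable without parameters, so $\Th(\cZ_f)$ is decidable by Theorem \ref{thm:hieronymi}.
\end{proof}

\subsection{Exponential and logarithmic growth}
We need a special case of Sem\"enov's theorem on functions effectively compatible with addition.

\begin{theorem}[Sem\"enov \cite{Sem}; see also \cite{Bes}]\label{thm:semenov}
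Let $G\colon\NN\to\NN$ be computable and strictly increasing, and suppose that:
\begin{enumerate}
\item for each $m\ge1$, $G$ is eventually periodic modulo $m$, with period and preperiod computable from $m$;
\item from integers $c_0,\dots,c_k$, not all zero, one can compute $\Delta\in\NN$ and a sign such that $\pm\sum_ic_iG(n+\Delta+i)>G(n)$ for all $n\in\NN$.
\end{enumerate}
Then $\Th(\NN;+,G)$ is decidable.
\end{theorem}

The next lemma lets us prescribe the residues of a Hardy field function at the integers. Perturbing a differentially transcendental germ in this way is a familiar device in the theory of Hardy fields; compare \cite{ADH}.

\begin{lemma}\label{lem:perturb}
Let $r>0$ and $f_0(x)=e^{rx}\Gamma(1+1/x)$. If a real sequence satisfies $G(n)=f_0(n)+O(n)$, then there is a Hardy field function $f=f_0+O(x)$ with $f(n)=G(n)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and supported in $[-1/2,1/2]$, with $\chi(0)=1$. Put
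\[
f(x)=f_0(x)+\sum_{n\ge1}\bigl(G(n)-f_0(n)\bigr)\chi(x-n).
\]
Each derivative of $f-f_0$ is $O(x)$, and each derivative of $f_0$ is $O(e^{rx})$. Let $P\in\RR[Y,Y',Y'',\dots]$ have total degree $d\ge1$ and top homogeneous part $P_d$. Then
\[
P(f)=P_d(f_0)+O\bigl(xe^{(d-1)rx}\bigr),\qquad P_d(f_0)=e^{drx}\,\widetilde P\bigl(\Gamma(1+1/x)\bigr).
\]
Here $\widetilde P$ arises from $P_d$ by an invertible triangular linear change of variables, so it is a non-zero differential polynomial.

By H\"older's theorem \cite{Hol}, $\Gamma$ satisfies no algebraic differential equation with polynomial coefficients. Hence neither does $\Gamma(1+1/x)$. So $\widetilde P(\Gamma(1+1/x))$ is a non-zero function analytic at infinity, and it is asymptotic to $cx^{-m}$ for some $c\ne0$ and $m\in\NN$. Thus $P(f)$ is eventually non-zero. It follows that the ring of germs $\RR[f,f',\dots]$ has a field of fractions consisting of germs, and this is a Hardy field.
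\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Let $r>0$ be rational and $\lambda=e^r$, a computable transcendental number. For $n\ge1$, let $j(n)$ be the largest factorial not exceeding $n$. Using rational approximations to $f_0(n)$, compute a multiple $G_1(n)$ of $j(n)$ with $|G_1(n)-f_0(n)|\le n$. Then $G_1(n)/\lambda^n\to1$ at a computable rate. After changing finitely many values, $G_1$ is a strictly increasing function $\NN\to\NN$.

Condition (i) of Theorem \ref{thm:semenov} holds because $m$ divides $j(n)$ for $n\ge m!$. If $c_0,\dots,c_k$ are not all zero, then
\[
\lambda^{-n}\sum_ic_iG_1(n+i)\longrightarrow\sum_ic_i\lambda^i\ne0
\]
at a computable rate. We can compute the sign of the limit and a positive lower bound for its absolute value. Since $G_1(n)\ll\lambda^n$, condition (ii) follows. So $\Th(\NN;+,G_1)$ is decidable.

Let $G_2(n)=G_1(n)+1$ if $n$ is a square, and $G_2(n)=G_1(n)$ otherwise. As $G_1(n)$ is even for large $n$, the function $G_2$ defines the set of squares. Gaps between consecutive squares then define squaring, and hence multiplication.

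Let $f_1,f_2$ be the functions constructed from $G_1,G_2$ in Lemma \ref{lem:perturb}. Their difference is bounded, and $f_i(x)/e^{rx}\to1$. This settles the case $w(x)=e^{rx}$.

Finally, let $g_i=f_i^{-1}+1/2$. These are Hardy field functions with $g_i(x)=r^{-1}\log x+O(1)$. For large integers $x$ and $n$,
\[
\nint{g_i}(x)\le n\iff f_i^{-1}(x)\le n\iff x\le G_i(n).
\]
So $\cZ_{g_i}$ and $\cZ_{f_i}$ are interdefinable. Replacing $r$ by $1/r$ settles the case $w(x)=r\log x$.
\end{proof}

\end{document}
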